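# Idempotent involutive residuated lattices are Brouwerian algebras with an adjoint pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jipsen, Tuyt and Valota proved that every finite commutative idempotent involutive residuated lattice is obtained from Boolean algebras by repeated gluing. We show that commutativity is automatic in the finite case. We then classify the finite algebras, without recursion, by an explicit class of finite posets. For commutative algebras we also remove finiteness: the whole variety is term equivalent to a variety of Brouwerian algebras with two unary operations, and its members are exactly certain algebras of downsets. In particular, the fusion semilattice of every member is distributive, as Jipsen, Tuyt and Valota conjectured.

## 1. Introduction

An *involutive partially ordered monoid* (*ipo-monoid*) is a monoid $(A,\cdot,1)$ with a partial order $\le$, an element $0$, and unary operations ${\sim},-$ such that ${\sim}{-}x=x={-}{\sim}x$ and
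$$xy\le 0\iff x\le -y\iff y\le{\sim}x. \tag{1}$$
It follows that $0=-1={\sim}1$, that both negations reverse the order, and that multiplication is residuated. Hence multiplication is monotone and distributes over existing joins. An *involutive residuated lattice* is an ipo-monoid whose order is a lattice order.

An ipo-monoid is *idempotent* if $xx=x$ for all $x$. In the commutative case the two negations coincide. We then write $\neg x$ for both and put $x\to y=\neg(x\cdot\neg y)$. Let $\mathsf{CIdInRL}$ be the variety of commutative idempotent involutive residuated lattices. A commutative idempotent monoid is a meet-semilattice with top $1$ under the *monoidal order*
$$x\sqsubseteq y\iff xy=x.$$

### Previous results

* Jipsen, Tuyt and Valota [1] partition each member of $\mathsf{CIdInRL}$ into Boolean intervals. Their main theorem builds all finite members from Boolean algebras by iterated gluing. They deduce that the monoidal semilattice of a finite member is distributive, and conjecture this for all members [1, §7.1]. They also remark that a finite member's monoidal order determines its lattice order.
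* Gil-Férez proved that idempotent involutive residuated lattices with ${\sim}x=-x$ are commutative (see [1, §2]).
* Gil-Férez, Jipsen and Lodhia [2] and Gil-Férez, Jipsen and Sugimoto [3] decompose *locally integral* ipo-monoids and ipo-semigroups, finite or not, as Płonka sums of integral ones. They also characterize the systems whose sum is such a partially ordered structure. See [4] for a generalization. Local integrality includes the hypothesis $x\backslash x=x/x$, and the sums need not be lattices.
* The conference abstract [5] takes up the question of which such sums belong to $\mathsf{CIdInRL}$. I have seen only part of it. It may overlap with the finite case of Theorem B(1) below, for which I claim no priority.
* Galatos and Přenosil [6], extending earlier work on Sugihara monoids, give a categorical equivalence between a subvariety of $\mathsf{CIdInRL}$ and a variety of pointed Brouwerian algebras, by taking negative cones. Negative cones do not determine arbitrary members (see Section 6).

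### New results

**Theorem A.** *Let $A$ be an idempotent ipo-monoid in which every $p\ge1$ has a finite orbit under $x\mapsto{\sim}{\sim}x$. Then $A$ is commutative. In particular, every finite idempotent involutive residuated lattice is commutative.*

A *Brouwerian algebra* $(H,\cdot,\sqcup,\Rightarrow,1)$ is a lattice with order $\sqsubseteq$, meet $\cdot$, join $\sqcup$ and top $1$, in which $tx\sqsubseteq y\iff t\sqsubseteq x\Rightarrow y$. Such a lattice is distributive. A *layered algebra* is a Brouwerian algebra with unary operations $\partial,j$ satisfying:

* **(L1)** $\partial x\sqsubseteq x$, $\ \partial\partial x=\partial x$, and $\partial(xy)=\partial x\cdot\partial y$.
* **(L2)** $\partial x\sqsubseteq y\iff x\sqsubseteq jy$.
* **(L3)** $jx\sqsubseteq x\sqcup(x\Rightarrow\partial x)$.
* **(L4)** $(jx\Rightarrow\partial x)=\partial x$.

Unary operations bind most tightly. Layered algebras form a variety, because (L2) can be replaced by $j(xy)\sqsubseteq jx$ and $\partial jx\sqsubseteq x\sqsubseteq j\partial x$.

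**Theorem B.**

1. *A commutative idempotent ipo-monoid is lattice-ordered if and only if its monoidal order is the order of a Brouwerian algebra.*
2. *$\mathsf{CIdInRL}$ is term equivalent to the variety of layered algebras. The monoid is unchanged. In one direction,*
$$\begin{aligned}
\partial x&=x\cdot\neg x,\qquad jx=\neg\partial x,\\
x\Rightarrow y&=(x\to xy)\wedge j\big((x\to xy)\wedge(xy\to x)\wedge1\big),\\
x\sqcup y&=jd\cdot\big(((x\Rightarrow d)(y\Rightarrow d))\Rightarrow d\big),\quad\text{where } d=\partial x\vee\partial y .
\end{aligned}$$
*In the other direction,*
$$\neg x=jx\cdot(x\Rightarrow\partial x),\qquad x\vee y=(x\sqcup y)\cdot j\big((x\Rightarrow\partial x)(y\Rightarrow\partial y)\big),$$
*with $0=\neg1$ and $x\wedge y=\neg(\neg x\vee\neg y)$.*

**Corollary (the conjecture of [1]).** *The monoidal semilattice of every member of $\mathsf{CIdInRL}$ is distributive.*

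Indeed, if $xy\sqsubseteq z$, then $z=(x\sqcup z)(y\sqcup z)$.

To describe all members concretely, define a *net* to be a poset $(P,\preceq)$ with a subset $K$ having the following property. For each $k\in K$ that is not maximal in $P$, the set $\{p:p\succ k\}$ has a least element $k^+$, and $k^+\notin K$. For downsets $X,Y$ of a net, define the downsets
$$\begin{aligned}
\partial X&=X\setminus(K\cap\max X),\\
jX&=X\cup(K\cap\min(P\setminus X)),\\
X\Rightarrow Y&=\{p:{\downarrow}p\cap X\subseteq Y\}.
\end{aligned}$$
The *frontier* of $X$ is $F(X)=jX\setminus\partial X$. Call $X$ *grounded* if each $p\notin\partial X$ satisfies $p\succeq k$ for some $k\in F(X)$. A *net algebra* is a family of grounded downsets that contains $P$ and is closed under $\cap,\cup,\Rightarrow,\partial,j$.

**Theorem C.** *Up to isomorphism, the members of $\mathsf{CIdInRL}$ are exactly the net algebras, equipped with*
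$$\begin{gathered}
X\cdot Y=X\cap Y,\qquad 1=P,\qquad \neg X=X\mathbin{\triangle}F(X),\\
X\le Y\iff K\cap\max(X\cap\neg Y)=\varnothing .
\end{gathered}\tag{2}$$

In the finite case only the poset is needed. The *kernel* of a finite poset $P$ is the subset $K$ defined recursively by
$$p\in K\iff p\text{ covers no element of }K .$$
Call $P$ *admissible* if each element of its kernel has at most one upper cover.

**Theorem D.** *Let $P$ be a finite admissible poset with kernel $K$. Then (2) makes the set of all downsets of $P$ an idempotent involutive residuated lattice $A(P)$. Every finite idempotent involutive residuated lattice, not assumed commutative, is isomorphic to $A(P)$ for an admissible $P$ that is unique up to isomorphism. Moreover, $\operatorname{Aut}A(P)\cong\operatorname{Aut}P$.*

The only outside results used in the proofs are the standard prime filter representations of distributive lattices and Brouwerian algebras.

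## 2. Proof of Theorem A

Write $\sigma x={\sim}{\sim}x$. This is an order automorphism fixing $1$, with inverse $x\mapsto{-}{-}x$. From $0\cdot0\le0$ we get $0\le{\sim}0=1$. Any two elements $a,b\le1$ commute, because $ab=a(ba)b\le ba$ and symmetrically.

**Step 1: if $p\ge1$, then $p\cdot{\sim}p={\sim}p$ and ${\sim}p=-p$.**

Put $a={\sim}p\le 0\le 1$. Since $p(pa)=pa\le0$, we have $pa\le a$. Also $a\le pa$, so $pa=a$. Thus $u=ap$ satisfies
$$au=u,\qquad ua=a,\qquad u\le p .$$

We claim that if $q\ge1$ and $u\le q$, then $u\le\sigma^{-1}q$. Put $b=-q\le1$. Then $bu\le bq\le0$, and $b$ commutes with $a$. Hence
$$ub=ubub=ub(au)b=(ua)(bu)b=a(bu)b\le0 .$$
So $u\le-b=\sigma^{-1}q$, proving the claim.

By induction, $u\le\sigma^{-k}p$ for all $k\ge0$. Choose $n\ge1$ with $\sigma^np=p$. Taking $k=n-1$ gives $u\le\sigma p={\sim}a$. Therefore
$$ap=au\le a\cdot{\sim}a\le0,$$
and so $p\le{\sim}a=\sigma p$. Now $p\le\sigma p\le\dots\le\sigma^np=p$. Thus $\sigma p=p$, that is, ${\sim}p=-p$.

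**Step 2: ${\sim}x=-x$ for all $x$.**

Put $z=x\cdot{\sim}x\le0$ and $p=-z\ge1$. By Step 1, $z={\sim}p=-p$ and $pz=z$. From $xz=z\le0$ we get $x\le p$. From $z\cdot{\sim}x=z\le0$ we get ${\sim}x\le{\sim}z=p$. Hence
$$({\sim}x)x=({\sim}x)\,z\,x\le pzp=zp=(-p)p\le0 .$$
By (1), $x\le\sigma x$ and ${\sim}x\le-x$ for every $x$. Substituting ${\sim}x$ for $x$ in the second inequality gives $\sigma x\le x$. So $\sigma$ is the identity, and the negations coincide.

**Step 3: $A$ is commutative.**

This implication is due to Gil-Férez. We include a proof that needs no lattice operations.

If $st\le0$, then $ts\le0$ by Step 2, and $st=(st)(ts)(st)\le ts$. By symmetry, $st=ts$ in this case.

Given $x,y$, put $w={\sim}(xy)$ and $d=xyw\le0$. Then $d=xyw=ywx=wxy$. Each of $x,y,w$ begins one of these words and ends another, so $vd=dv=d$ for $v\in\{x,y,w\}$. By idempotence,
$$yxw=yx(wxwy)xw=yx(wxwy)(wxwy)xw .$$
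The last word contains the factor $ywx=d$, so it equals $d$. Thus $yxw\le0$, which gives $yx\le-w=xy$. By symmetry, $xy=yx$. ∎

**Remark.** The orbit hypothesis cannot be dropped. Here is a version of a known example, which I recall from talks of Jipsen. Take the real numbers $0$ and $\pm2^n$ ($n\in\mathbb Z$) in their usual order. Let the product of two elements be the one of larger absolute value, and the left one in case of a tie. This is a noncommutative idempotent involutive chain, with both constants equal to the real number $0$. The map $\sigma$ is multiplication by $2$.

## 3. From residuated lattices to layered algebras

In any meet-semilattice with top, (L1) and (L2) have the usual consequences of an adjunction. Both maps are monotone, $\partial$ preserves existing joins, and
$$x\sqsubseteq jx,\qquad \partial j=\partial,\qquad j\partial=jj=j .$$
Consequently
$$\partial y=\partial x\iff jy=jx\iff \partial x\sqsubseteq y\sqsubseteq jx. \tag{3}$$

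In this section $A$ is a commutative idempotent ipo-monoid, $\partial x=x\cdot\neg x$, and $jx=\neg\partial x$. These are the elements $0_x$ and $1_x$ of [1]. The next lemma is essentially contained in [1, §3] and [3]. We prove it for completeness.

**Lemma 1.**

* (a) The orders $\le$ and $\sqsubseteq$ agree on $\{x:x\le1\}$.
* (b) $\partial\neg x=\partial x\le0\le1\le jx$, $\ \partial x\le x\le jx$, and $\partial x\sqsubseteq x\sqsubseteq jx$. Also, $x\le0$ if and only if $\partial x=x$.
* (c) (L1) and (L2) hold.
* (d) $x\le y$ if and only if $x\cdot\neg y=\partial x\cdot\partial y$.
* (e) If $\partial x=\partial y$, then $x\le y\iff x\sqsubseteq y$.
* (f) $jx$ is the least upper bound of $x$ and $\neg x$ for $\sqsubseteq$.
* (g) If $t\cdot jx\sqsubseteq\partial x$, then $t\sqsubseteq\partial x$.

*Proof.* (a) Let $a,b\le1$. If $a\le b$, then $a=aa\le ab\le a$. If $ab=a$, then $a=ab\le b$.

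(b) The first chain follows from (1) and $0\le 1$. Since $\partial x\cdot\neg x=\partial x\le0$, we have $\partial x\le x$. Likewise $\partial x\le\neg x$, so $x\le jx$. Clearly $\partial x\sqsubseteq x$. From $x\cdot jx\cdot\neg x=\partial x\cdot\neg\partial x\le0$ we get $x\cdot jx\le x$, and equality holds because $jx\ge1$. Finally, if $x\le0$, then $\neg x\ge1$, so $x\le\partial x\le x$. The converse is clear.

(c) By (b), $\partial\partial x=\partial x$. Since $xy\cdot\neg x\cdot\neg y\le0$, we have $\neg x\cdot\neg y\le\neg(xy)$, and hence $\partial x\cdot\partial y\le\partial(xy)$. Conversely, $y\cdot\neg(xy)\le\neg x$ gives $\partial(xy)\le\partial x$. Similarly $\partial(xy)\le\partial y$. Multiplying these two inequalities completes (L1).

If $x\sqsubseteq jy$, then $\partial x\sqsubseteq\partial\neg\partial y=\partial y\sqsubseteq y$. If $\partial x\sqsubseteq y$, then $\partial x\sqsubseteq\partial y$, so $1\le jy\le jx$ by (a). Thus $x\le x\cdot jy\le x\cdot jx=x$. This proves (L2).

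(d) By (b), $x\cdot\neg y\le0$ if and only if $x\cdot\neg y=\partial(x\cdot\neg y)$. The right side equals $\partial x\cdot\partial y$.

(e) We have $xy\le x\cdot jy=x\cdot jx=x$, and similarly $xy\le y$. So $xy=x$ implies $x\le y$, and $x\le y$ implies $x=xx\le xy\le x$.

(f) By (b), $jx$ is an upper bound. Let $x,\neg x\sqsubseteq t$ and put $s=t\cdot jx$. By (3), $\partial s=\partial x$, so $x,\neg x\le s$ by (e). Then $\neg s=\neg s\cdot\neg s\le\neg x\cdot x$, so $jx\le s$. By (e), $jx\sqsubseteq s\sqsubseteq t$.

(g) The hypothesis gives $t\cdot jx=t\cdot jx\cdot\partial x=t\cdot\partial x$. Hence $t\cdot\partial x\le t\le t\cdot jx=t\cdot\partial x$. ∎

**Proposition 2.** *If $A$ is lattice-ordered, then its monoidal order is Brouwerian, with $\Rightarrow$ and $\sqcup$ given by the terms in Theorem B.*

*Proof.* **Implication.** First suppose $y\sqsubseteq x$. Put
$$w=x\to y,\qquad a=w\wedge(y\to x)\wedge1,\qquad r=w\wedge ja .$$
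Then $a\le r\le ja$ and $\neg r=(x\cdot\neg y)\vee\partial a$. We shall prove
$$tx=ty\iff t\sqsubseteq r. \tag{4}$$

For $e\le1$, the inequality $e\le a$ says that $ex\le y$ and $ey\le x$. By idempotence,
$$e\le a\iff ex=ey\qquad(e\le1). \tag{5}$$

For the right-to-left direction of (4), it suffices to show $rx=ry$. Since $rx\le wx\le y$, we have $rx\le ry$.

To get the reverse inequality, put $v=y\cdot\neg x=\neg(y\to x)$. Then $v\cdot x\cdot\neg y=\partial x\cdot\partial y\le0$, so $v\le w$. Also $v\le\neg a\le ja$. Thus $v\le r$, and
$$\partial r\le\neg r\le\neg v=y\to x .$$
As $\partial r\le r\le w$ and $\partial r\le1$, we obtain $\partial r\le a$. By (5), $\partial r\cdot x=\partial r\cdot y$. Applying $\partial$ gives $\partial(rx)=\partial(ry)$. Since $ry\sqsubseteq rx$, Lemma 1(e) yields $ry\le rx$.

For the other direction, suppose $tx=ty$. Then $\partial t\cdot x=\partial t\cdot y$, so $\partial t\le a$ by (5). Lemma 1(a) and (L2) give $t\sqsubseteq ja$. Hence $tr\le t\cdot ja=t$.

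Now put $s=t\cdot\neg(tr)$. Then $sx=sy$ and $sr\le0$, so $s\le\neg r$. Since $\partial y\sqsubseteq y\sqsubseteq x$, (5) gives $\partial y\le a$. Therefore
$$s=ss\le s\cdot\neg r=(sx\cdot\neg y)\vee(s\cdot\partial a)=(s\cdot\partial y)\vee(s\cdot\partial a)\le sa\le sr\le0 .$$
This says $t\le tr$. So $t=tr$, and (4) is proved.

For arbitrary $x,y$, we have $tx\sqsubseteq y$ if and only if $tx=t(xy)$. Applying (4) to $xy\sqsubseteq x$ shows that the stated term $x\Rightarrow y$ is the relative pseudocomplement.

**Join.** Put
$$d=\partial x\vee\partial y,\qquad v=(x\Rightarrow d)(y\Rightarrow d),\qquad s=jd\cdot(v\Rightarrow d).$$
As $d\le0$, we have $\partial d=d$ and $\partial x,\partial y\sqsubseteq d$. So $x,y\sqsubseteq jd$. Since also $xv,yv\sqsubseteq d$, we get $x,y\sqsubseteq s$. Moreover $d\sqsubseteq s\sqsubseteq jd$, so $\partial s=d$.

Let $x,y\sqsubseteq t$. To prove $s\sqsubseteq t$, we may replace $t$ by $t\cdot jd$ and so assume $t\sqsubseteq jd$. From $\partial x,\partial y\sqsubseteq\partial t$ and Lemma 1(a) we get $d\sqsubseteq\partial t\sqsubseteq t$. Hence $\partial t=d$ by (3).

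Now $x\cdot\neg t$ and $y\cdot\neg t$ are both $\sqsubseteq t\cdot\neg t=d$. So $\neg t\sqsubseteq v$, and therefore $s\cdot\neg t\sqsubseteq d$. Since $d\sqsubseteq s$ and $d\sqsubseteq\neg t$, we have $s\cdot\neg t=d\le0$. Thus $s\le t$, and $s\sqsubseteq t$ by Lemma 1(e). ∎

**Lemma 3.** *Suppose the monoidal order of $A$ is Brouwerian, with $\le$ not assumed to be a lattice order. Then $\partial$ and $j$ make it a layered algebra, and $\neg x=jx\cdot(x\Rightarrow\partial x)$.*

*Proof.* Lemma 1(c) gives (L1) and (L2), and Lemma 1(g) gives (L4). By Lemma 1(f), $jx=x\sqcup\neg x$. Since $\neg x\sqsubseteq x\Rightarrow\partial x$, (L3) follows. By distributivity,
$$jx\cdot(x\Rightarrow\partial x)=(x\sqcup\neg x)(x\Rightarrow\partial x)=\partial x\sqcup\neg x=\neg x.\qquad∎$$

## 4. From layered algebras to residuated lattices

**Proposition 4.** *In a layered algebra $H$, define*
$$x^\circ=(x\Rightarrow\partial x),\qquad\neg x=jx\cdot x^\circ,\qquad0=\partial1,\qquad x\le y\iff x\cdot\neg y=\partial x\cdot\partial y .$$
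*This makes $H$ a member of $\mathsf{CIdInRL}$ in which $x\cdot\neg x=\partial x$ and $x\vee y=(x\sqcup y)\cdot j(x^\circ y^\circ)$.*

*Proof.* **Negation.** We have $xx^\circ=\partial x$, so $x\cdot\neg x=\partial x$. By (L3), $x\sqcup\neg x=jx\cdot(x\sqcup x^\circ)=jx$. Thus $\neg x$ is the complement of $x$ in the $\sqsubseteq$-interval $[\partial x,jx]$. By (3), $\partial\neg x=\partial x$ and $j\neg x=jx$. Complements in a distributive lattice are unique, so $\neg\neg x=x$. By (L4),
$$x^\circ\cdot(\neg x)^\circ=\big((x\sqcup\neg x)\Rightarrow\partial x\big)=\partial x. \tag{6}$$

**Order.** We claim that the following are equivalent:

* (i) $x\le y$;
* (ii) $\neg y\sqsubseteq x^\circ$ and $x\sqsubseteq(\neg y)^\circ$;
* (iii) $y^\circ\sqsubseteq x^\circ$ and $(\neg x)^\circ\sqsubseteq(\neg y)^\circ$.

Condition (ii) says that $x\cdot\neg y\sqsubseteq\partial x\cdot\partial y$. The reverse inequality always holds, so (i) and (ii) are equivalent. Condition (iii) implies (ii) because $\neg y\sqsubseteq y^\circ$ and $x\sqsubseteq(\neg x)^\circ$.

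Assume (ii). By (6),
$$xy^\circ\sqsubseteq(\neg y)^\circ y^\circ=\partial y\sqsubseteq\neg y\sqsubseteq x^\circ .$$
Hence $xy^\circ\sqsubseteq xx^\circ=\partial x$, that is, $y^\circ\sqsubseteq x^\circ$. Condition (ii) is invariant under $(x,y)\mapsto(\neg y,\neg x)$, which gives the other half of (iii).

By (iii), $\le$ is reflexive and transitive. If $x\le y\le x$, then $x^\circ=y^\circ$ and $(\neg x)^\circ=(\neg y)^\circ$. By (6), $\partial x=\partial y$, so $jx=jy$. Hence $\neg x=\neg y$ and $x=y$. Thus $\le$ is a partial order.

**Condition (1).** We have $\neg1=0$, $\neg0=1$ and $\partial0=\partial1$. So $w\le0$ if and only if $w=\partial w\cdot\partial1=\partial w$. Consequently
$$xy\le0\iff xy=\partial x\cdot\partial y\iff x\le\neg y\iff y\le\neg x .$$

**Joins.** Put $k=x^\circ y^\circ$ and $z=(x\sqcup y)\cdot jk$.

Let $t=x\cdot\neg z$. Since $\neg z\sqsubseteq jz\sqsubseteq jk$, we have $t\sqsubseteq x\cdot jk\sqsubseteq z$. Hence
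$$t\sqsubseteq z\cdot\neg z=\partial z\sqsubseteq\partial jk\sqsubseteq k\sqsubseteq x^\circ .$$
It follows that also $t\sqsubseteq xx^\circ=\partial x$. So $t\sqsubseteq\partial x\cdot\partial z$, which gives $x\le z$. Similarly $y\le z$.

Suppose $x,y\le w$. By (ii), $\neg w\sqsubseteq k\sqsubseteq jk$. Therefore
$$z\cdot\neg w=(x\sqcup y)\cdot\neg w=(\partial x\cdot\partial w)\sqcup(\partial y\cdot\partial w).$$
This element is fixed by $\partial$, since $\partial$ is an idempotent lattice endomorphism. So $z\cdot\neg w\le0$ and $z\le w$.

Thus $z=x\vee y$. Meets exist because $\neg$ is an order-reversing involution. ∎

**Proof of Theorem B.** (1) One direction is Proposition 2. Conversely, suppose the monoidal order of $A$ is Brouwerian. Lemma 3 gives a layered algebra. By Lemmas 3 and 1(d), applying Proposition 4 to it returns the original negation and order of $A$. So $\le$ is a lattice order.

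(2) Proposition 2, Lemma 3 and Proposition 4 give the two translations. We have just seen that translating a member of $\mathsf{CIdInRL}$ and translating back returns the original algebra.

Starting instead from a layered algebra, the round trip preserves the monoid. Hence it preserves $\sqsubseteq$, $\sqcup$ and $\Rightarrow$. It preserves $\partial$ because $x\cdot\neg x=\partial x$. It preserves $j$ because (L2) determines $j$ from $\partial$. ∎

## 5. Proof of Theorem C

### Net algebras are layered

Let $(P,K)$ be a net. Define a partial map $\rho$ by $\rho(p)=p$ for $p\notin K$, and $\rho(k)=k^+$ for non-maximal $k\in K$. Its values lie outside $K$. For every downset $X$, the definitions give:

* (α) $p\in\partial X$ if and only if $\rho(p)$ is defined and belongs to $X$.
* (β) If $q\prec p$, then $\rho(q)$ is defined and $q\preceq\rho(q)\preceq p$.

We check that (L1)–(L3) hold in the Brouwerian algebra of all downsets. (L1) follows from (α) and $\rho\rho=\rho$.

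For (L2), suppose $X\subseteq jY$ and $p\in\partial X$. Then $\rho(p)\in X\setminus K\subseteq Y$, so $p\in Y$. Conversely, suppose $\partial X\subseteq Y$ and $p\in X\setminus Y$. Then $p\in K$. Every $q\prec p$ lies in $\partial X\subseteq Y$, so $p\in jY$.

For (L3), let $p\in jX\setminus X$, so that $p\in K$ is minimal outside $X$. If $q\prec p$, then $\rho(q)\prec p$ by (β), since $\rho(q)\notin K$. So $\rho(q)\in X$ and $q\in\partial X$. Hence $p\in(X\Rightarrow\partial X)$.

Finally, $jX\Rightarrow\partial X$ equals $\{p:{\downarrow}p\cap F(X)=\varnothing\}$. So (L4) holds at $X$ exactly when $X$ is grounded.

Thus every net algebra is layered. In the corresponding member of $\mathsf{CIdInRL}$, the element $\neg X$ is the complement of $X$ in $[\partial X,jX]$, which is $X\mathbin\triangle F(X)$. Also, $X\le Y$ holds exactly when $X\cap\neg Y$ is fixed by $\partial$. This gives (2).

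### Every layered algebra is isomorphic to a net algebra

Let $H$ be layered. Let $P$ be the set of nonempty proper prime filters of $(H,\sqsubseteq)$, with $p\preceq q$ if and only if $p\supseteq q$. By the prime filter representation,
$$x\mapsto\widehat x=\{p:x\in p\}$$
embeds the Brouwerian algebra $H$ into the Brouwerian algebra of downsets of $P$. Let $K$ be the set of prime filters that are not closed under $\partial$.

**Claim.** *For each $x$, the set $S(x)=\{p: jx\in p,\ \partial x\notin p\}$ is an antichain.*

Suppose $p\subsetneq q$ both belong to $S(x)$, and take $t\in q\setminus p$. Put $s=(t\sqcup\partial x)\cdot jx$. Then $s\in q$, and $s\notin p$ because $p$ is prime. By (3), $\partial s=\partial x$ and $js=jx$. Since $s\sqcup\neg s=jx\in p$, we get $\neg s\in p\subseteq q$. Then $\partial x=s\cdot\neg s\in q$, a contradiction. This proves the claim.

**$(P,K)$ is a net.** For $k\in K$ put $k'=\{t:\partial t\in k\}$. Then $k'\subsetneq k$, and $k'$ is closed under $\partial$. Since $\partial$ is a lattice endomorphism, $k'$ is either empty or a prime filter.

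Every prime filter $q\subsetneq k$ is contained in $k'$. Otherwise some $t\in q$ has $\partial t\notin k$, and then $q,k\in S(t)$, contrary to the claim.

So $k'$ is empty exactly when $k$ is maximal in $(P,\preceq)$. Otherwise $k'$ is the least point strictly above $k$, and $k'\notin K$.

**The embedding preserves $\partial$.** By the preceding description of $k^+$ and the definition of $K$, we have $\partial x\in p$ if and only if $\rho(p)$ is defined and contains $x$. By (α), $\widehat{\partial x}=\partial\widehat x$.

**The embedding preserves $j$.** We have $\partial\,\widehat{jx}=\widehat{\partial jx}\subseteq\widehat x$. So (L2) for downsets gives $\widehat{jx}\subseteq j\widehat x$.

Conversely, suppose $p\in j\widehat x$ but $jx\notin p$. Then $x\notin p$, so $p\in K$ and $p$ is minimal outside $\widehat x$. The filter generated by $\partial[p]$ omits $x$, because $\partial t\sqsubseteq x$ implies $t\sqsubseteq jx$. Extend it to a prime filter $q$ omitting $x$. Then $q\supseteq p\cup\partial[p]\supsetneq p$. So $q\prec p$ and $q\notin\widehat x$, contradicting minimality.

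The image of $H$ is therefore closed under all the required operations. Its members are grounded because $H$ satisfies (L4). Theorem B now completes the proof. ∎

## 6. The finite classification

**Lemma 5.** *In a finite net, all downsets are grounded if and only if every point outside $K$ covers a point of $K$.*

*Proof.* Suppose $e\notin K$ covers no point of $K$, and let $X=\{p:p\prec e\}$. Then $\partial X=X$. The only point of ${\downarrow}e$ outside $\partial X$ is $e$ itself, and $e\notin F(X)$ because $F(X)\subseteq K$. So $X$ is not grounded.

Conversely, assume the covering condition. Let $X$ be a downset and $p\notin\partial X$. Choose $q\preceq p$ minimal outside $\partial X$.

If $q\notin K$, then $q=k^+$ for some $k\in K$. By minimality $k\in\partial X$. Then (α) gives $q\in X$, and hence $q\in\partial X$, a contradiction.

So $q\in K$. All points strictly below $q$ lie in $X$, so $q\in jX\setminus\partial X=F(X)$. ∎

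**Proof of Theorem D.** Let $P$ be admissible with kernel $K$. A non-maximal $k\in K$ has exactly one upper cover. This cover is the least point strictly above $k$, and it lies outside $K$ by the definition of the kernel. So $(P,K)$ is a net. By Lemma 5, all its downsets are grounded. By Theorem C, $A(P)\in\mathsf{CIdInRL}$.

Conversely, let $A$ be a finite idempotent involutive residuated lattice. By Theorem A it is commutative. By Theorem B and Section 5, it is isomorphic to a net algebra on the poset $P$ of prime filters of its monoidal lattice. By Birkhoff's representation theorem for finite distributive lattices, this net algebra consists of all downsets of $P$.

By Lemma 5, each point outside $K$ covers a point of $K$. In a net, no point of $K$ covers a point of $K$, and each point of $K$ has at most one upper cover. Hence $K$ is the kernel, $P$ is admissible, and $A\cong A(P)$.

An isomorphism $A(P)\to A(Q)$ preserves intersections, so it is an isomorphism of downset lattices. By Birkhoff's theorem, it is induced by a unique poset isomorphism $P\to Q$. Conversely, every poset isomorphism preserves kernels, and so preserves the structure (2). This proves uniqueness and the statement about automorphisms. ∎

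Finite distributive lattices are Brouwerian, so Theorems A, B and D also give the following.

**Corollary 6.** *A finite idempotent ipo-monoid is lattice-ordered if and only if its monoidal order is a distributive lattice. A finite idempotent monoid is the reduct of an involutive residuated lattice if and only if it is isomorphic to the monoid of downsets of an admissible poset under intersection. In that case the expansion is unique.*

**Examples.**

* Finite antichains give the finite Boolean algebras, and finite chains give the finite Sugihara chains.
* Two minimal points below a common top give a five-element algebra with $0=1$ and lattice reduct $M_3$. It has the same pointed negative cone as the three-element Sugihara chain.
* The ten-element algebra $\mathbf A_1$ of [1] comes from a chain $p_1\prec\dots\prec p_5$ with one extra minimal point covered by $p_4$.
* Uniqueness in Corollary 6 fails for infinite algebras. The Sugihara chains on $\mathbb Z$ and on $\mathbb Z\setminus\{0\}$ both have a monoidal order of type $\omega^{\mathrm{op}}$, but only the first satisfies $0=1$. So in Theorem B the Brouwerian algebra alone does not determine $\partial$ and $j$.
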